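\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{propo}{Proposition}[section]
\newtheorem{theor}[propo]{Theorem}
\newtheorem{lemma}[propo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[propo]{Definition}

\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ndN}{\mathbb{N}}
\newcommand{\ndR}{\mathbb{R}}
\newcommand{\ndZ}{\mathbb{Z}}
\newcommand{\rsC}{\mathcal{R}}
\newcommand{\s}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\Wg}{\mathcal{W}}
\newcommand{\pr}[2]{\langle #1,{#2}^{\vee}\rangle}

\title[Principal roots and Weyl groupoids]
{Principal roots and Weyl groupoids with at most three objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cuntz and Heckenberger proved that a finite irreducible connected Weyl
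groupoid with at most three objects is standard, with nine exceptions. We give
a short proof from the axioms. The roots whose orthogonal reflections preserve
the set of roots form a classical root system, and the exceptions can be read
off from its Dynkin diagram. Its Weyl group is then used to construct them.

Key words: Cartan scheme, Dynkin diagram, principal root, Weyl groupoid
\end{abstract}

\maketitle

\section{Introduction}

Weyl groupoids first appeared as invariants of Nichols algebras of diagonal
type \cite{H06}. Heckenberger and Yamane \cite{HY08} gave axioms for them and
for their root systems, and Cuntz and Heckenberger \cite{CH09a} rephrased
these axioms in terms of Cartan schemes. A Cartan scheme has a generalized
Cartan matrix for each of its objects, and it is called standard if these
matrices all agree. The main result of \cite{CH09a} is the following.

\begin{theor}\label{th:main}
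Every finite irreducible connected root system with at most three objects is
standard, apart from exactly nine exceptions up to equivalence.
\end{theor}

The exceptions are listed in Thms.~\ref{th:two} and \ref{th:three}, and they
are constructed in Thm.~\ref{th:exist}. The standard cases are listed in
Prop.~\ref{pr:standard}.

The proof in \cite{CH09a} starts from the Coxeter presentation of the Weyl
groupoid \cite{HY08}. For each way in which the objects can be permuted, it
decides finiteness from a presentation of the automorphism group of an object
or from traces of products of reflections. For three objects this is done
separately in ranks two, three and four. Later the same authors described the
rank two case by continued fractions and triangulations \cite{CH09b,CH11}, and
classified all finite Weyl groupoids \cite{CH12,CH15}. Thm.~\ref{th:main} can
be extracted from that classification, but the latter rests on computer
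enumerations.

Our proof has one main tool, Prop.~\ref{pr:principal}. To each object we attach
a base of a classical root system, whose elements we call principal roots. A
simple root is principal if its reflection fixes the object, and a reflection
which moves the object maps principal roots to principal roots. With two or
three objects, these rules produce so many principal roots that their linear
independence and the shape of Dynkin diagrams leave only nine non-standard
possibilities. No group presentations or traces occur, and there is no
induction on the rank. We quote only textbook facts on classical root systems,
and no theorem on Weyl groupoids.

The tool has several predecessors. Principal roots of Kac-Moody superalgebras,
defined by means of odd reflections, were used for classification purposes by
Hoyt and Serganova, see \cite{HS07} and \cite[Sect.\,10]{Hoyt}. They are
studied further in \cite{GHS,GK}. We borrow the name and the idea from there.
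For Nichols algebras of diagonal type, Andruskiewitsch, Angiono and Rossi
Bertone showed that the rescaled Cartan roots form a classical root system
\cite[Thm.\,3.7]{AAR}. Finally, several of the presentations in \cite{CH09a}
are those of Coxeter groups, and the last step in our proof of
Thm.~\ref{th:two} parallels the use made of them there. What we add is a
definition of principal roots in terms of the sets of roots alone, which makes
their properties immediate, and the observation that they govern every
non-standard case of the theorem, including rank two and existence.

Throughout, $\ndN_0=\{0,1,2,\ldots\}$. A \textit{classical root system} is a
reduced root system in the sense of \cite[Ch.\,VI]{Bou}.

\section{Cartan schemes and their root systems}

We recall the definitions from \cite{CH09a}. Let $I=\{1,\ldots,\theta\}$ with
$\theta\ge1$, and let $(\al_i)_{i\in I}$ be the standard basis of
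$\ndZ^I\subset\ndR^I$. A \textit{generalized Cartan matrix} is an integer
matrix $(c_{ij})_{i,j\in I}$ such that
\begin{enumerate}
\item[(M1)] $c_{ii}=2$, and $c_{ij}\le0$ for $i\ne j$,
\item[(M2)] $c_{ij}=0$ implies $c_{ji}=0$.
\end{enumerate}

\begin{defin}
A \textit{Cartan scheme} $\cC$ of \textit{rank} $\theta$ consists of a
non-empty set $A$ of \textit{objects}, maps $\rho_i:A\to A$ for $i\in I$, and
generalized Cartan matrices $C^a=(c^a_{ij})_{i,j\in I}$ for $a\in A$, such that
for all $i,j,a$
\begin{enumerate}
\item[(C1)] $\rho_i^2=\id$,
\item[(C2)] $c^a_{ij}=c^{\rho_i(a)}_{ij}$.
\end{enumerate}
It is \textit{connected} if the $\rho_i$ generate a transitive group, and
\textit{standard} if $C^a$ is independent of $a$. Define linear involutions
$\s_i^a$ by
\[ \s_i^a(\al_j)=\al_j-c^a_{ij}\al_i\qquad(j\in I), \]
and regard $\s_i^a$ as an arrow from $a$ to $\rho_i(a)$. The \textit{Weyl
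groupoid} $\Wg$ has $A$ as its set of objects, and $\Hom(a,b)$ consists of the
linear maps obtained by composing arrows along paths from $a$ to $b$.
\end{defin}

Note that $\s_i^a$ changes only the $i$th coordinate of a vector, and that
$\s_i^a$ and $\s_i^{\rho_i(a)}$ are the same linear map.

\begin{defin}
A \textit{root system} $\rsC$ \textit{of type} $\cC$ is a family of sets
$R^a\subset\ndZ^I$, $a\in A$, such that for all $a\in A$ and $i,j\in I$
\begin{enumerate}
\item[(R1)] $R^a=R^a_+\cup-R^a_+$, where $R^a_+=R^a\cap\ndN_0^I$,
\item[(R2)] $R^a\cap\ndZ\al_i=\{\al_i,-\al_i\}$,
\item[(R3)] $\s_i^a(R^a)=R^{\rho_i(a)}$,
\item[(R4)] $(\rho_i\rho_j)^{m^a_{ij}}(a)=a$ whenever $i\ne j$ and
$m^a_{ij}=|R^a\cap(\ndN_0\al_i+\ndN_0\al_j)|$ is finite.
\end{enumerate}
It is \textit{finite} if all $R^a$ are finite, and it is connected or standard
if $\cC$ is. It is \textit{irreducible} if there is no partition of $I$ into
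non-empty sets $I',I''$ with $R^a\subset\ndZ^{I'}\cup\ndZ^{I''}$ for all $a$.
Cartan schemes or root systems are \textit{equivalent} if they differ by a
relabelling of $I$ and $A$.
\end{defin}

The next lemma is known; for parts (2)--(4) compare
\cite[Lemma\,4.5, Props.\,2.12, 4.6]{CH09a}. We derive it directly from the
axioms.

\begin{lemma}\label{le:basic}
Let $\rsC$ be a finite connected root system, and let $a\in A$.
\begin{enumerate}
\item If $i\ne j$, then $-c^a_{ij}=\max\{n\mid\al_j+n\al_i\in R^a\}$.
\item If $c^a_{ij}=0$, then $C^a$ and $C^{\rho_i(a)}$ have the same $j$th row.
\item $R^a=\{w(\al_i)\mid i\in I,\ b\in A,\ w\in\Hom(b,a)\}$. In particular,
$\cC$ determines $\rsC$, and all roots are primitive vectors of $\ndZ^I$.
\item $\rsC$ is irreducible if and only if $C^a$ is indecomposable.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (R3), $\al_j+n\al_i\in R^a$ if and only if
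$\al_j+(-c^a_{ij}-n)\al_i\in R^{\rho_i(a)}$. This holds for $n=-c^a_{ij}$ by
(R2) and fails for larger $n$ by (R1).

(2) Let $b=\rho_i(a)$. Then $c^a_{ji}=c^b_{ji}=0$ by (C2) and (M2). For
$k\ne i,j$ we get
\[ \s_j^a(\al_k+m\al_i+n\al_j)=\al_k+m\al_i+(-c^a_{jk}-n)\al_j. \]
As in (1), $-c^a_{jk}$ is therefore the largest $n$ such that
$\al_k+m\al_i+n\al_j\in R^a$ for some $m$. The same holds for $b$. The two
maxima agree, since $\s_i^a$ changes only $m$.

(3) The only roots whose sign is changed by $\s_i^b$ are $\pm\al_i$. Among all
morphisms with source $a$, choose $w\in\Hom(a,b)$ making as many positive roots
negative as possible. Then $w^{-1}(\al_i)$ is negative for all $i$, since
otherwise $\s_i^bw$ would do better. Hence $w$ changes the sign of every root.
Apply the factors of $w$ one by one to a root. At a step where the sign
changes, the image passes between $\al_i$ and $-\al_i$ for some $i$. This gives
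one inclusion, and the other follows from (R2) and (R3).

(4) Suppose that $C^a$ is block diagonal for a partition $I=I'\cup I''$, and
let $i\in I'$, say. By (2), the rows of $C^a$ and $C^{\rho_i(a)}$ indexed by
$I''$ agree, so $C^{\rho_i(a)}$ is block diagonal by (M2). By connectedness
this holds at all objects, and $\rsC$ is reducible by (3). The converse follows
from (1).
\end{proof}

\section{Standard Cartan schemes}

We write $J=\{i\in I\mid\rho_i\ne\id\}$. The first assertion below is
essentially \cite[Thm.\,3.3]{CH09a}.

\begin{propo}\label{pr:standard}
Let $\cC$ be a connected standard Cartan scheme with $|A|\le3$ and with
indecomposable matrix $C$. If there is a finite root system of type $\cC$, then
$C$ is of finite type and each $R^a$ is the classical root system of $C$. For
$C$ of finite type, such a root system exists precisely in the following cases.
\begin{enumerate}
\item $|A|\le2$, and no simple edge of the Dynkin diagram joins $J$ to
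$I\setminus J$.
\item $|A|=3$, the subdiagram $J$ is a star whose centre acts by one
transposition and whose other vertices all act by a second one, and the types
of $C$ and $J$ form a column of the table
\[
\begin{array}{c|ccccccc}
C&A_2&G_2&A_3&B_3,C_3&B_4,C_4&D_4&F_4\\ \hline
J&A_2&G_2&A_3&A_2&A_3&D_4&A_2
\end{array}.
\]
\end{enumerate}
\end{propo}

\begin{proof}
By Lemma~\ref{le:basic}(3), $R^a$ is the union of the orbits of the $\al_i$
under the Weyl group of $C$. So this group is finite, which means that $C$ is
of finite type \cite[Prop.\,4.9]{Kac}.

Conversely, the classical root system of $C$ satisfies (R1)--(R3), and
$m^a_{ij}=2,3,4,6$ for $c_{ij}c_{ji}=0,1,2,3$, respectively. Each $\rho_i$ with
$i\in J$ is a transposition. Hence (R4) says that no simple edge joins $J$ to
$I\setminus J$, and that any two indices acting by different transpositions are
joined by a simple or triple edge. This proves the claim for $|A|\le2$. If
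$|A|=3$, then at least two transpositions occur. As the diagram has no cycles,
exactly two occur, one of them only once. So $J$ is a star with at least one
edge. Either this edge is triple and $C$ is of type $G_2$, or $J$ is a
connected component of the graph of simple edges. The list of Dynkin diagrams
now gives the table.
\end{proof}

Non-standardness will enter through the following observation.

\begin{lemma}\label{le:distinct}
Let $\rsC$ be a finite connected non-standard root system with $|A|\le3$. Then
the sets $R^a$, $a\in A$, are pairwise distinct.
\end{lemma}

\begin{proof}
If $R^a=R^b$, then $C^a=C^b$ by Lemma~\ref{le:basic}(1), and hence
$R^{\rho_i(a)}=R^{\rho_i(b)}$ for all $i$. So the group generated by the
$\rho_i$ permutes the fibres of the map $a\mapsto R^a$ transitively, and they
all have the same size. There is more than one fibre, and $|A|$ is prime.
\end{proof}

\section{Principal roots}

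In this section $\rsC$ is a finite connected root system such that the sets
$R^a$ are pairwise distinct.

For $a\in A$, the formula $(f,g)\mapsto\sum_{\al\in R^a}f(\al)g(\al)$ defines
an inner product on the dual of $\ndR^I$. Let $(\cdot,\cdot)_a$ be the
corresponding inner product on $\ndR^I$. Any linear map carrying $R^a$ onto
$R^b$ is an isometry from $(\cdot,\cdot)_a$ to $(\cdot,\cdot)_b$. In
particular, all morphisms of $\Wg$ are isometries. For $\beta\in R^a$ and
$\xi\in\ndR^I$ put
\[ \pr{\xi}{\beta}_a=\frac{2(\xi,\beta)_a}{(\beta,\beta)_a},\qquad
   s^a_\beta(\xi)=\xi-\pr{\xi}{\beta}_a\,\beta. \]

\begin{defin}
Let $\Phi^a=\{\beta\in R^a\mid s^a_\beta(R^a)=R^a\}$ and
$\Phi^a_+=\Phi^a\cap R^a_+$. The set $\Pi^a$ of \textit{principal roots} at $a$
consists of the elements of $\Phi^a_+$ which are not sums of two elements of
$\Phi^a_+$.
\end{defin}

\begin{propo}\label{pr:principal}
Let $a\in A$ and $i\in I$.
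\begin{enumerate}
\item $\Phi^a$ is a classical root system in its span, and $\Pi^a$ is a base.
\item $\al_i\in\Pi^a$ if and only if $\rho_i(a)=a$. In this case
$\pr{\al_j}{\al_i}_a=c^a_{ij}$ for all $j\in I$.
\item If $\rho_i(a)\ne a$, then $\s_i^a(\Pi^a)=\Pi^{\rho_i(a)}$.
\end{enumerate}
\end{propo}

\begin{proof}
(1) Let $\beta\in\Phi^a$. The isometry $s^a_\beta$ preserves $R^a$, hence also
$\Phi^a$ and $\ndZ^I$. Since roots are primitive, $\pr{\xi}{\beta}_a\in\ndZ$
for all $\xi\in\ndZ^I$, and $\Phi^a$ is reduced. The sum of the coordinates is
positive on $\Phi^a_+$ and negative on the rest of $\Phi^a$. So $\Phi^a_+$ is a
system of positive roots, and $\Pi^a$ is its base.

(2) Clearly $\al_i\in\Pi^a$ if and only if $\al_i\in\Phi^a$. If $\rho_i(a)=a$,
then $\s_i^a$ is a reflection along $\al_i$ which preserves $R^a$ and
$(\cdot,\cdot)_a$. Hence $\s_i^a=s^a_{\al_i}$ and $\al_i\in\Phi^a$. Conversely,
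let $\al_i\in\Phi^a$ and $j\ne i$. Then $s^a_{\al_i}$ reverses the line
$\al_j+\ndR\al_i$, so it exchanges the first and the last root on this line. By
(R1) and Lemma~\ref{le:basic}(1) these are $\al_j$ and $\al_j-c^a_{ij}\al_i$.
Thus $s^a_{\al_i}=\s_i^a$. It follows that $R^{\rho_i(a)}=R^a$, that is,
$\rho_i(a)=a$.

(3) The isometry $\s_i^a$ maps $\Phi^a$ onto $\Phi^{\rho_i(a)}$. It changes no
signs there, since $\pm\al_i\notin\Phi^a$ by (2).
\end{proof}

Being a base of a classical root system, $\Pi^a$ has the following properties
\cite[Ch.\,VI, \S\S1,\,4]{Bou}.
\begin{enumerate}
\item[(D1)] $\Pi^a$ is linearly independent.
\item[(D2)] For distinct $\beta,\gamma\in\Pi^a$, the integers
$\pr{\beta}{\gamma}_a$ and $\pr{\gamma}{\beta}_a$ are both zero or both
negative. Their product is at most $3$. It is the multiplicity of the edge
between $\beta$ and $\gamma$ in the Dynkin diagram.
\item[(D3)] The Dynkin diagram has no cycles. A connected component with a
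multiple edge and at least three vertices is a path, with one edge double and
all others simple.
\end{enumerate}

\begin{lemma}\label{le:plane}
Let $P=\ndR\al_1+\ndR\al_2$, and assume that $\Pi^b$ has two elements in $P$
for every $b\in A$. Let $a\in A$ and $k\in I\setminus\{1,2\}$.
\begin{enumerate}
\item If $\rho_k(a)\ne a$, then there is $\beta\in\Pi^a\cap P$ such that
$c^a_{ki}=0$ for all $i$ in the support of $\beta$.
\item If $\rho_k=\id$, then $c^a_{ik}=0$ for all $i\in\{1,2\}$ with
$\rho_i(a)\ne a$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (D1), each $\Pi^b$ has at most one element in $(P+\ndR\al_k)\setminus P$. In
(1), $\s_k^a$ maps both elements of $\Pi^a\cap P$ into $\Pi^{\rho_k(a)}$, so one
of the images lies in $P$. The $k$th coordinate of $\s_k^a(n_1\al_1+n_2\al_2)$
is $n_1|c^a_{k1}|+n_2|c^a_{k2}|$, and the claim follows. In (2), both $\al_k$
and $\s_i^a(\al_k)$ belong to $\Pi^{\rho_i(a)}$, so they are equal.
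\end{proof}

\section{Root systems with two objects}\label{sec:two}

In this section and the next, $\rsC$ is finite, irreducible, connected and not
standard. Hence all $C^a$ are indecomposable, and Prop.~\ref{pr:principal}
applies by Lemma~\ref{le:distinct}. We use it without further mention.

\begin{theor}\label{th:two}
Let $|A|=2$. Up to equivalence, $A=\{x,y\}$, $\rho_1=(x\,y)$, $\rho_i=\id$ for
$i>1$, and one of the following holds.
\begin{enumerate}
\item $\theta=2$, and for some $q\in\{4,5\}$
\[ C^x=\begin{pmatrix}2&-1\\-3&2\end{pmatrix},\qquad
   C^y=\begin{pmatrix}2&-1\\-q&2\end{pmatrix}. \]
\item $\theta=3$, and for some $(p,q)\in\{(1,2),(2,1)\}$
\[ C^x=\begin{pmatrix}2&-p&0\\-q&2&-1\\0&-1&2\end{pmatrix},\qquad
   C^y=\begin{pmatrix}2&-p&0\\-q&2&-2\\0&-1&2\end{pmatrix}. \]
\end{enumerate}
\end{theor}

\begin{proof}
Let $A=\{x,y\}$. Number $I$ so that $\rho_1\ne\id$ and the second rows of $C^x$
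and $C^y$ differ. Then $\rho_2=\id$ by (C2), and $c^y_{k2}\ne0$ for all $k\in J$
by Lemma~\ref{le:basic}(2). Put $p=-c^x_{12}=-c^y_{12}>0$ and $q_a=-c^a_{21}$.
The vectors
\[ \beta=\s_1^x(\al_2)=\al_2+p\al_1,\qquad\gamma=\al_2 \]
are principal at both objects, and both have $2$ in their support. For $k\ge3$,
Lemma~\ref{le:plane} therefore gives first $\rho_k=\id$ and then
$c^x_{1k}=c^y_{1k}=0$. By Lemma~\ref{le:basic}(2), $C^x$ and $C^y$ differ only
in the second row.

Thus $\Pi^y=\{\beta,\gamma,\al_3,\ldots,\al_\theta\}$. The isometry $\s_1^y$
exchanges $\beta$ and $\gamma$ and fixes $\al_k$ for $k\ge3$. Hence, for
$k\ge3$,
\begin{equation}\label{eq:two}
\begin{aligned}
\pr{\gamma}{\beta}_y&=2-pq_x,&\quad\pr{\al_k}{\beta}_y&=c^x_{2k},&\quad
\pr{\beta}{\al_k}_y&=c^y_{k2},\\
\pr{\beta}{\gamma}_y&=2-pq_y,&\pr{\al_k}{\gamma}_y&=c^y_{2k},&
\pr{\gamma}{\al_k}_y&=c^y_{k2}.
\end{aligned}
\end{equation}

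If $\theta=2$, we may assume that $q_x<q_y$. Then (D2) gives $pq_x=3$ and
$pq_y\in\{4,5\}$. So $p=1$, and (1) holds.

If $\theta\ge3$, then $c^y_{k2}\ne0$ for some $k\ge3$, since $C^y$ is
indecomposable. Every such $\al_k$ is joined to both $\beta$ and $\gamma$. As
there are no cycles, $k$ is unique, say $k=3$, and $\beta$ is not joined to
$\gamma$. Thus $pq_x=pq_y=2$, and therefore $c^x_{23}\ne c^y_{23}$. So the edges
from $\al_3$ to $\beta$ and to $\gamma$ have different multiplicities. By (D3),
one is simple, the other is double, and $\al_3$ has no further neighbour. Hence
$c^y_{32}=-1$, $\{c^x_{23},c^y_{23}\}=\{-1,-2\}$, and $\theta=3$ by
indecomposability. This is (2).
\end{proof}

\section{Root systems with three objects}\label{sec:three}

Let $|A|=3$. Call $i,j\in I$ \textit{linked} if $\rho_i$ and $\rho_j$ are
different transpositions. By connectedness, linked pairs exist, and every
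$i\in J$ belongs to one. Given any linked pair, we may call its members $1$ and
$2$, in either order, and name the objects so that $\rho_1=(x\,y)$ and
$\rho_2=(y\,z)$. By (C2), the upper left corners of $C^x$, $C^y$, $C^z$ are then
of the form
\begin{equation}\label{eq:corners}
\begin{pmatrix}2&-p\\-q'&2\end{pmatrix},\qquad
\begin{pmatrix}2&-p\\-q&2\end{pmatrix},\qquad
\begin{pmatrix}2&-p'\\-q&2\end{pmatrix}.
\end{equation}

\begin{theor}\label{th:three}
Let $|A|=3$. Then $\theta=2$, and up to equivalence $\cC$ is as above with
$p=1$, $q=2$ and
\[ (p',q')\in\{(2,4),\,(3,6),\,(4,5),\,(3,7),\,(5,5)\}. \]
\end{theor}

\begin{proof}
Consider any linked pair, with the notation above. Since $\al_2\in\Pi^x$ and
$\al_1\in\Pi^z$, the vectors
\[ \beta=\s_1^x(\al_2)=\al_2+p\al_1,\qquad
   \gamma=\s_2^z(\al_1)=\al_1+q\al_2 \]
lie in $\Pi^y$. As $\al_2\notin\Pi^y$, we have $p\ne0$, and so $p,q,p',q'>0$ by
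(M2). Thus $c^a_{ij}\ne0$ for all linked $i,j$ and all $a\in A$. Applying the
isometries $\s_1^y$ and $\s_2^y$ we find, for all $k\in I$,
\begin{equation}\label{eq:coroots}
\pr{\al_k}{\beta}_y=c^x_{2k}+q'c^y_{1k},\qquad
\pr{\al_k}{\gamma}_y=c^z_{1k}+p'c^y_{2k}.
\end{equation}

\textit{Case 1: $\beta\ne\gamma$ for some linked pair.}
The maps $\s_1^y$ and $\s_2^y$ preserve $\ndR\al_1+\ndR\al_2$, so
Lemma~\ref{le:plane} applies. Let $k\ge3$. If $\rho_k\in\{\rho_1,\rho_2\}$, then
$k$ is linked to $1$ or $2$. This contradicts Lemma~\ref{le:plane}(1) at $y$,
because $\beta$ and $\gamma$ have support $\{1,2\}$. If $\rho_k=(x\,z)$, then
$k$ is linked to both $1$ and $2$, which contradicts Lemma~\ref{le:plane}(1) at
$x$. So $\rho_k=\id$, and $c^y_{1k}=c^y_{2k}=0$ by Lemma~\ref{le:plane}(2).
Since $C^y$ is indecomposable, $\theta=2$.

By symmetry assume that $p\le q$. Put $N=pq-1$, which is positive since
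$\beta\ne\gamma$. By Eq.~\eqref{eq:coroots},
\begin{equation}\label{eq:uv}
u:=-\pr{\gamma}{\beta}_y=Nq'-2q,\qquad v:=-\pr{\beta}{\gamma}_y=Np'-2p.
\end{equation}
Hence $uv\equiv4pq\equiv4\pmod N$. Also $0\le uv\le3$ by (D2).

Suppose that $u=v=1$. Then $pq\in\{2,4\}$, and $p=q=2$ would give $3p'=5$. So
$p=1$, $\beta=\al_1+\al_2$ and $\gamma-\beta=N\al_2$. Now $\Phi^y$ is of type
$A_2$, and $-s^y_{\beta+\gamma}$ preserves $R^y$ and exchanges $\beta$ and
$\gamma$. It therefore sends $\al_2$ to $-\al_2$, and $\al_1=\beta-\al_2$ to
$\gamma+\al_2=\al_1+(q+1)\al_2$. This contradicts Lemma~\ref{le:basic}(1).

Thus $uv\in\{0,2,3\}$, and $N$ divides $4$. If $N$ is even, then $pq\in\{3,5\}$,
so $p=1$. Moreover $u$ and $v$ are even, hence zero. Then Eq.~\eqref{eq:uv}
gives $N=2$, $p'=p=1$ and $q'=q=3$, so $\rsC$ would be standard. Therefore
$N=1$, $p=1$, $q=2$ and $(p',q')=(2+v,4+u)$. The five remaining values
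$(0,0)$, $(2,1)$, $(1,2)$, $(3,1)$, $(1,3)$ of $(u,v)$ give the list.

\textit{Case 2: $\beta=\gamma$ for every linked pair.}
We reach a contradiction by showing that every entry $c_{ij}$ is
\textit{constant}, that is, independent of the object. We have $p=q=1$, and
Eq.~\eqref{eq:coroots} for $k=1$ gives $q'=2-p'$. So $p'=q'=1$. Hence
$c^a_{ij}=-1$ for all linked $i,j$ and all $a$, and Eq.~\eqref{eq:coroots}
becomes
\begin{equation}\label{eq:diff}
c^x_{2k}-c^y_{2k}=c^z_{1k}-c^y_{1k}\qquad(k\in I).
\end{equation}
If $\rho_k=\rho_1$, then $k$ is linked to $2$. So the left side vanishes, and
$c_{1k}$ is constant by (C2). Any element of $J$ can play the role of $1$, so
this settles all $c_{ij}$ with $i,j\in J$. For the same reason it remains only
to show, for $l\notin J$, that
\[ c_{1l},\quad c_{l1},\quad c_{2l},\quad c_{l2},\quad\text{and}\quad
   c_{lk}\ \ (k\notin J,\ k\ne l) \]
are constant.

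If $c^y_{1l}=c^y_{2l}=0$, this follows from Lemma~\ref{le:basic}(2) and (M2).
The two entries cannot both be non-zero, since then $\beta$, $\al_l$,
$\s_1^x(\al_l)$, $\s_2^z(\al_l)$ would be four elements of $\Pi^y$ in a space of
dimension three. By symmetry we may assume that $c^y_{1l}=0$ and
$r=-c^y_{2l}>0$. Then the $l$th rows of $C^x$ and $C^y$ agree by
Lemma~\ref{le:basic}(2). Put $t=-c^y_{l2}>0$ and $e=-c^z_{1l}\ge0$. The three
principal roots $\beta=\gamma=\al_1+\al_2$, $\al_l$ and
$\delta=\s_2^z(\al_l)=\al_l+r\al_2$ satisfy
\begin{align*}
\pr{\al_l}{\beta}_y&=-e-r,&\pr{\beta}{\al_l}_y&=-t,\\
\pr{\delta}{\beta}_y&=\pr{\al_l}{\al_1}_z=-e,&\pr{\delta}{\al_l}_y&=2-rt.
\end{align*}
So $rt\ge2$ by (D2). If $e>0$ or $rt>2$, then $\beta$ and $\al_l$ are joined by
a triple edge, and $\delta$ is joined to one of them, contrary to (D3). Hence
$e=0$ and $rt=2$. By (C2), (M2) and Eq.~\eqref{eq:diff}, the entries $c_{1l}$,
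$c_{l1}$ and $c_{2l}$ are constant. So is $c_{l2}$, because
\[ 0=\pr{\al_l}{\delta}_y=\pr{\delta}{\al_l}_z=2+rc^z_{l2}. \]

Finally, let $k\notin J$, $k\ne l$. The elements $\al_k$, $\s_1^x(\al_k)$,
$\s_2^z(\al_k)$ of $\Pi^y$ are congruent modulo the span of $\beta$, $\al_l$,
$\delta$, so they coincide by (D1). Hence $c_{kl}$ is constant by
Lemma~\ref{le:basic}(2). If it is zero, then so is $c_{lk}$ at all objects.
Otherwise $\pr{\al_k}{\al_l}_y=c^y_{lk}$ and $\pr{\al_k}{\delta}_y=c^z_{lk}$ are
non-zero. The two corresponding edges lie in the component of the double edge
between $\beta$ and $\al_l$. They are simple by (D3), and so
$c^x_{lk}=c^y_{lk}=c^z_{lk}=-1$.
\end{proof}

\section{Existence of the exceptional root systems}

The following theorem completes the proof of Thm.~\ref{th:main}.

\begin{theor}\label{th:exist}
Each of the nine Cartan schemes in Thms.~\ref{th:two} and \ref{th:three} has a
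unique finite root system. These root systems are irreducible, connected,
non-standard and pairwise inequivalent.
\end{theor}

\begin{proof}
The seven schemes of rank two differ in $|A|$ or in the set of their Cartan
entries. The two of rank three differ in the row indexed by the only element of
$J$. By Lemma~\ref{le:basic}(3),(4), only existence remains to be proved.

Define linear involutions $w_y=\id$, $w_x=\s_1^y$ and, if $|A|=3$,
$w_z=\s_2^y$. Let $W$ be the group generated by the maps
$w_{\rho_i(a)}\s_i^aw_a$, that is, $W=\Hom(y,y)$. If $\rho_i(a)\ne a$, this map
is the identity. Otherwise it is the reflection
$\xi\mapsto\xi-f(\xi)w_a(\al_i)$, where $f(\xi)$ is the $i$th row of $C^a$
applied to $w_a(\xi)$. The vectors $w_a(\al_i)$ occurring here form the basis
$\Pi=\{\beta,\gamma\}$ or $\Pi=\{\beta,\al_3,\gamma\}$ of $\ndR^I$, with
$\beta,\gamma$ as in Sect.~\ref{sec:two} or \ref{sec:three}. (The vector $\al_3$
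occurs twice, with the same $f$.) The values of the forms $f$ on $\Pi$ are the
Cartan integers given by Eq.~\eqref{eq:two} or \eqref{eq:uv}, since those were
computed by this very rule. Hence $W$ is a finite Weyl group with base $\Pi$, of
type $A_1\times A_1$, $B_2$, $G_2$ or $B_3$. In particular, $-\id\in W$. Put
\[ R^y=W\Pi\cup\bigcup_{i\in J}W\al_i,\qquad R^a=w_a(R^y). \]

These sets are finite, stable under $-\id$, and satisfy (R3). They consist of
primitive vectors, and $w_a(\al_i)\in R^y$ for all $a$ and $i$. This gives (R2).
If $|A|=2$, then $w_x(\Pi)=\Pi$. If $|A|=3$, then $w_x(\Pi)=\{\al_2,\gamma\}$
and $w_z(\Pi)=\{\beta,\al_1\}$. So always $w_a(\Pi)\subset\ndN_0^I$, and clearly
$w_a(\al_i)\in\pm\ndN_0^I$. Thus (R1) follows once we know:
\begin{enumerate}
\item[$(*)$] The only elements of $R^y$ having coordinates of both signs with
respect to $\Pi$ are the $\pm\al_i$ with $i\in J$.
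\end{enumerate}
We check $(*)$ and (R4).

\textit{Rank two.} Let $|W|=2h$. The closed cone $K$ spanned by $\beta$ and
$-\gamma$ has angle $\pi/h$. Its walls are fixed by the negatives of the two
simple reflections, which are reflections in $W$. So $K$ is a closed chamber,
and it meets each $W$-orbit exactly once. If $|A|=2$, then $\al_1=\beta-\gamma$.
If $|A|=3$, then $\al_1=2\beta-\gamma$ and $-\al_2=\beta-\gamma$. Hence
$R^y\cap K$ consists of $\beta$, $-\gamma$ and these $|A|-1$ interior points.
This proves $(*)$. It also shows that $|R^y|=h+h+2h(|A|-1)$. So
$m^a_{12}=h|A|$, and (R4) holds because $\rho_1\rho_2$ has order $|A|$.

\textit{Rank three.} Choose a basis $\ep_1,\ep_2,\ep_3$ of $\ndR^3$ such that
$\beta=\ep_1-\ep_2$, $\al_3=\ep_2-\ep_3$ and $\gamma=\ep_3$. Then $W$ acts by
signed permutations, and $p\al_1=\beta-\gamma=\ep_1-\ep_2-\ep_3$. So $R^y$
consists of the $26$ vectors
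\[ \pm\ep_i,\qquad\pm\ep_i\pm\ep_j\ \ (i<j),\qquad
   (\pm\ep_1\pm\ep_2\pm\ep_3)/p. \]
The coordinates of $\sum_i\xi_i\ep_i$ with respect to $\Pi$ are $\xi_1$,
$\xi_1+\xi_2$ and $\xi_1+\xi_2+\xi_3$. Both signs occur among them only for
$\pm\al_1$, which is $(*)$. The planes spanned by $\al_1,\al_2$ and by
$\al_1,\al_3$ are $\xi_1+\xi_2=0$ and $2\xi_1+\xi_2+\xi_3=0$. They contain $8$
and $4$ roots, respectively, and $w_x$ preserves them. So $m^a_{12}=4$ and
$m^a_{13}=2$ for both objects. Since $\rho_2=\rho_3=\id$, (R4) follows.
\end{proof}

\section{Appendix}

The table collects the data found in the proof of Thm.~\ref{th:exist}. Here
$|\Wg|=|A|^2\,|W|$ is the number of morphisms. The values agree with those in
the appendix of \cite{CH09a}.

\medskip
\begin{center}
\small
\begin{tabular}{|l l c c c c c|}
\hline
Scheme&Parameters&$|A|$&$|I|$&$|\Wg|$&$|R^a_+|$&$W$\\
\hline
Thm.~\ref{th:two}(1)&$q=4$&2&2&32&8&$B_2$\\
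Thm.~\ref{th:two}(1)&$q=5$&2&2&48&12&$G_2$\\
Thm.~\ref{th:two}(2)&$(p,q)=(1,2)$&2&3&192&13&$B_3$\\
Thm.~\ref{th:two}(2)&$(p,q)=(2,1)$&2&3&192&13&$B_3$\\
Thm.~\ref{th:three}&$(p',q')=(2,4)$&3&2&36&6&$A_1\times A_1$\\
Thm.~\ref{th:three}&$(p',q')=(3,6)$&3&2&72&12&$B_2$\\
Thm.~\ref{th:three}&$(p',q')=(4,5)$&3&2&72&12&$B_2$\\
Thm.~\ref{th:three}&$(p',q')=(3,7)$&3&2&108&18&$G_2$\\
Thm.~\ref{th:three}&$(p',q')=(5,5)$&3&2&108&18&$G_2$\\
\hline
\end{tabular}
\end{center}

\begin{thebibliography}{CH09b}

\bibitem[AAR]{AAR}
N.~Andruskiewitsch, I.~Angiono, and F.~Rossi Bertone, \emph{Lie algebras
arising from Nichols algebras of diagonal type}, arXiv:1911.06586.

\bibitem[Bou68]{Bou}
N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Ch.~4, 5 et 6}, Hermann,
Paris, 1968.

\bibitem[CH09a]{CH09a}
M.~Cuntz and I.~Heckenberger, \emph{Weyl groupoids with at most three objects},
J. Pure Appl. Algebra \textbf{213} (2009), 1112--1128, arXiv:0805.1810.

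\bibitem[CH09b]{CH09b}
M.~Cuntz and I.~Heckenberger, \emph{Weyl groupoids of rank two and continued
fractions}, Algebra Number Theory \textbf{3} (2009), 317--340.

\bibitem[CH11]{CH11}
M.~Cuntz and I.~Heckenberger, \emph{Reflection groupoids of rank two and
cluster algebras of type $A$}, J. Combin. Theory Ser. A \textbf{118} (2011),
1350--1363.

\bibitem[CH12]{CH12}
M.~Cuntz and I.~Heckenberger, \emph{Finite Weyl groupoids of rank three},
Trans. Amer. Math. Soc. \textbf{364} (2012), 1369--1393.

\bibitem[CH15]{CH15}
M.~Cuntz and I.~Heckenberger, \emph{Finite Weyl groupoids}, J. Reine Angew.
Math. \textbf{702} (2015), 77--108.

\bibitem[GHS]{GHS}
M.~Gorelik, V.~Hinich, and V.~Serganova, \emph{Root groupoid and related Lie
superalgebras}, arXiv:2209.06253.

\bibitem[GK]{GK}
M.~Gorelik and S.~K.~Kerbis, \emph{On the root system of a Kac-Moody
superalgebra}, arXiv:2311.17803.

\bibitem[Hec06]{H06}
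I.~Heckenberger, \emph{The Weyl groupoid of a Nichols algebra of diagonal
type}, Invent. Math. \textbf{164} (2006), 175--188.

\bibitem[HY08]{HY08}
I.~Heckenberger and H.~Yamane, \emph{A generalization of Coxeter groups, root
systems, and Matsumoto's theorem}, Math. Z. \textbf{259} (2008), 255--276.

\bibitem[Hoy]{Hoyt}
C.~Hoyt, \emph{Classification of finite-growth contragredient Lie
superalgebras}, arXiv:1606.05303.

\bibitem[HS07]{HS07}
C.~Hoyt and V.~Serganova, \emph{Classification of finite-growth general
Kac-Moody superalgebras}, Comm. Algebra \textbf{35} (2007), 851--874.

\bibitem[Kac90]{Kac}
V.~G.~Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge
University Press, 1990.

\end{thebibliography}

\end{document}
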